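\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dis}{dis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Agreement and Public Decisions in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group that wants to act on its members' information must first get them to share it, although they have stakes in the decision and may profit from bluffing or delay.
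Aaronson showed that Bayesians reach agreement quickly if they are honest.
Ostrovsky showed that strategic traders aggregate separable information in the limit if they have no outside stakes.
We give a simple mechanism that is fast and tolerates both strategic behavior and stakes.
It deals secret speaking turns and pays only the last speaker.
For every prior and every Bayes--Nash equilibrium, with at most $R$ announcements and a prize $L$, mean squared disagreement is at most $1/R+(\text{total stakes})/L$, up to rounding.
The bound survives collusion, false names and side conversations.

We apply this to the problem of public projects with preferences and predictions, where Monroe and Waggoner's welfare guarantee assumes that information is aggregated.
For any number of alternatives and private, correlated, outcome-dependent values, our Price of Anarchy tends to $1$ at a polynomial rate when information is separable.
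On every finite instance with fixed values, separable or not, the same mechanism approaches the best welfare that any mechanism can guarantee when agents may know something about each other's signals.
Finally, decision markets can need exponential liquidity on instances where a polynomial prize suffices.
\end{abstract}

\section{Introduction}\label{sec:intro}
A group must choose one of several projects.
Its members have preferences over the projects and private information about their consequences.
Monroe and Waggoner~\cite{MW} ask for a mechanism that uses both.
They run a prediction market or wagering mechanism, followed by a quadratic vote.
For two alternatives, they prove a Price of Anarchy tending to one as individual stakes become small relative to total welfare.

Their analysis controls manipulation of the final forecast, but it assumes that the information gets pooled.
With a market, the last trader is assumed to know the expectation conditional on everybody's signals.
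With wagering, the average of the agents' fixed beliefs is assumed to be correct.
The difficulty behind these assumptions is that a forecaster's statement changes what others say later.
She may therefore lie or wait, and she may be punished for speaking.
Can a designer who does not know the prior make interested agents pool their information, in a short conversation and in every equilibrium?

\paragraph{Model and main result.}
Agents have arbitrary signals drawn from a common prior.
Agent $i$'s \emph{stake} $x_i$ is the range of her utility from everything other than the reward for forecasting.
The \emph{ticket mechanism} draws a secret length $\tau$ uniformly from $\{1,\dots,R\}$ and privately deals tickets numbered $1,\dots,\tau$ to random agents.
The holders announce forecasts publicly, in ticket order.
The last forecast is the output, and its author receives $L$ times its quadratic score.
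Nobody else is paid.

\begin{theorem*}[Main result, informal]
For every prior and every Bayes--Nash equilibrium of the ticket mechanism, up to rounding,
\[
\E\bigl[(\text{output}-\text{a random agent's final posterior mean})^2\bigr]\;\le\;\frac1R+\frac{\sum_i x_i}{L}.
\]
\end{theorem*}

With two agents, this gives the number of messages in Aaronson's agreement theorem~\cite{Aaronson}, with honesty replaced by equilibrium.
Adding a round of sealed bids gives a mechanism for public projects, about which we prove three results.
\begin{enumerate}
\item If information is separable in Ostrovsky's sense~\cite{Ostrovsky}, every equilibrium has nearly first-best welfare.
The number of rounds and the ratio of prize to stakes are polynomial in the numbers of agents and alternatives, the accuracy, and a separability parameter (Theorem~\ref{thm:separable}).
\item Without separability, the first best may be out of reach.
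For every finite instance with fixed values, we determine the best welfare guarantee that is robust to what agents know about each other.
Our mechanism approaches it without knowing the instance (Theorem~\ref{thm:optimal}).
\item On an instance with $m$ alternatives, a decision market needs liquidity $2^{\Omega(m)}\delta$ to exclude bad $\delta$-equilibria, however long it runs.
Our mechanism needs an expected prize of $O(m^2\delta)$ for any fixed accuracy (Theorem~\ref{thm:market}).
\end{enumerate}

\subsection{Outline of Techniques}

\paragraph{Hiding a ticket.}
We do not solve for equilibrium or show that speakers are truthful.
We use one deviation per agent.
She acts as if her highest ticket did not exist, and when it is called she gives her best forecast.
If that ticket is the last one, the conversation before it is exactly a complete equilibrium conversation with one ticket fewer.
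She has heard its conclusion and can improve on it, and no one speaks after her.
The uniform distribution on lengths barely changes under a shift by one.
Summing these deviations therefore shows that the equilibrium conclusion is hard to improve.

\paragraph{From agreement to welfare.}
Under separability, an error in the forecast is correlated with a sum of functions of individual signals.
Some agent could then detect the error, which agreement rules out.
Preferences enter through a regularized VCG rule whose incentives are strict enough to control all equilibria.

\paragraph{Limits.}
If no single agent knows anything more about the outcomes than the public does, then ignoring one's signal is an equilibrium of any mechanism.
Our conversation ends near such a belief, which gives optimality.
For markets, we construct two traders who must take turns unlocking each other's information, and who do so only as liquidity falls.

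\subsection{Related Work}

\paragraph{Agreement.}
Following Aumann~\cite{Aumann} and Geanakoplos and Polemarchakis~\cite{GP}, Aaronson~\cite{Aaronson} showed that two honest agents agree within $\epsilon$, with probability $1-\gamma$, after $O(1/(\gamma\epsilon^2))$ messages.
Agreement implies accuracy under substitutes conditions~\cite{FNW,KS}.
Collina et al.~\cite{Collina} obtain aggregation from calibration and a weak learning condition.
These results prescribe how the agents behave.
Our step from agreement to accuracy is an argument of the same kind, based on Ostrovsky's dual description of separability.

\paragraph{Strategic prediction markets.}
Traders in a market scoring rule~\cite{Hanson} can gain from bluffing and delay~\cite{Gaming}.
The closest result to ours is Ostrovsky's~\cite{Ostrovsky}: on a finite state space, the price of a separable security converges to its full-information value in every Nash equilibrium of a discounted market scoring rule.
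That theorem is asymptotic, and its traders care only about trading profit.
Since liquidity vanishes in the limit, late prices are cheap to manipulate.
Ban~\cite{Ban} studies how to make truthful prediction an equilibrium, and Srinivasan et al.~\cite{SKC} use random termination in a market with conditionally independent signals.
W\"uthrich et al.~\cite{WYP} relate budget to manipulation when interested agents each report a belief once.

\paragraph{Public projects and decision markets.}
The vote in~\cite{MW} is the quadratic transfers mechanism~\cite{Eguia}.
We replace it with a regularized VCG rule in the style of Huang and Kannan~\cite{HK}, using the inverse-gap probabilities familiar from bandit learning~\cite{AL}.
Our random audit is a form of the importance weighting of Chen et al.~\cite{CKRS}, which addresses the incentive problem found by Othman and Sandholm~\cite{OS}.
Mezzetti~\cite{Mezzetti} uses realized payoffs to obtain an efficient equilibrium with interdependent values, when the designer knows how signals determine values.

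\paragraph{Secret ranks and robustness.}
Uncertainty about who holds the highest number appears in the electronic mail game~\cite{Rubinstein}, rational secret sharing~\cite{KN}, and contracting with rank uncertainty~\cite{HLR}.
Summing one deviation per player is the smoothness method~\cite{Roughgarden}.
Our robustness criterion follows Bergemann and Morris~\cite{BM} and Brooks and Du~\cite{BD}, who also use one-step deviations.
The optimal guarantee is a convexification, as in Kamenica and Gentzkow~\cite{KG}.

\section{General Setting and Mechanism}\label{sec:setting}
There are $n$ agents and $m$ alternatives.
Alternative $k$ has an external welfare impact $B_k\in[0,1]$, which is observed only if $k$ is chosen.
Agent $i$ sees a signal $S_i$ from an arbitrary space.
The profile $S=(S_1,\dots,S_n)$ and the vector $B$ are drawn from a common prior $\D$.
Write $B_k^*=\E[B_k\mid S]$.

Utilities are quasilinear.
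Agent $i$'s value for alternative $k$ is $v_k^i(B_k)$, where $v_k^i:[0,1]\to[0,x]$ is an affine function determined by $S_i$.
Values are \emph{outcome-independent} if these functions are constant.
They are \emph{fixed} if they also do not vary with $S_i$, which is the case studied in~\cite{MW}.
For $u\in[0,1]^m$, write $v^i(u)=(v^i_k(u_k))_k$.
The designer knows only $n$, $m$ and $x$.

Let $M=1+nx$.
The welfare of alternative $k$ and the first-best welfare are
\[
W_k=B_k^*+\sum_i v_k^i(B_k^*)\in[0,M],\qquad \FB=\E\max_k W_k .
\]
The welfare of a mechanism is the expectation of $W_k$ at the chosen $k$.
As in~\cite{MW}, payments are not counted.

\paragraph{Solution concept.}
A \emph{$\delta$-equilibrium} is a profile of mixed strategies in which no agent can raise her ex ante expected utility by more than $\delta$.
An \emph{equilibrium} is a $0$-equilibrium, that is, a Bayes--Nash equilibrium.
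The Price of Anarchy is the infimum of equilibrium welfare divided by $\FB$.
Play depends only on signals and independent randomness, so $B$ is conditionally independent of play given $S$.

\paragraph{Our mechanism: framework.}
There are two stages.
First, the ticket mechanism produces a forecast of each $B_k$.
Second, agents submit sealed bids, and an alternative is drawn according to the sum of the bids and the forecast.
Section~\ref{sec:tickets} analyzes the first stage for an arbitrary continuation game.
Section~\ref{sec:preferences} adds the second.

\section{The Ticket Mechanism}\label{sec:tickets}

\subsection{Model}
Let $\omega$ be a random state that includes the signals.
Fix a finite set $A$ of \emph{proposals} and a score $s(a,\omega)\in[0,1]$.
The parameters are an integer $R\ge1$, a prize $L>0$, and a probability vector $q$ over agents, by default uniform.
\begin{enumerate}
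\item Draw $\tau$ uniformly from $\{1,\dots,R\}$.
Give each ticket $t\le\tau$ independently to an agent drawn from $q$.
Each agent sees only the numbers of her own tickets.
\item For $t=1,\dots,\tau$, the holder of ticket $t$ publicly announces some $a_t\in A$.
Only after $a_\tau$ does the mechanism say that the conversation is over.
\item Output $a_\tau$.
Pay its author a prize whose expectation, given $\omega$ and the conversation, is $L\,s(a_\tau,\omega)$.
\end{enumerate}
The \emph{transcript} $\Pi$ lists the speakers and their announcements.
Agent $i$'s utility is her prize plus a term that lies in a fixed interval of length $x_i$.
This term may depend on the state, the conversation, and anything that happens afterward.

\subsection{Agreement in Every Equilibrium}
A \emph{revision rule} for agent $i$ is a measurable map $\phi_i$ from her signal and a transcript to a proposal.

\begin{theorem}\label{thm:tickets}
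In every $\delta$-equilibrium of the ticket mechanism, for all revision rules $\phi_1,\dots,\phi_n$,
\[
\sum_i q_i\E s\bigl(\phi_i(S_i,\Pi),\omega\bigr)-\E s(a_\tau,\omega)\;\le\;\frac1R+\frac{\sum_i(x_i+\delta)}{L}.
\]
\end{theorem}

\begin{proof}
Represent each mixed strategy as a deterministic strategy with a private random seed.
A \emph{deal} is a list $o=(o_1,\dots,o_t)$ of ticket holders with $1\le t\le R$.
It has probability $\Pr(o)=\frac1R\prod_{r\le t}q_{o_r}$, independently of the state and seeds.
Let $\Pi(o)$ be the equilibrium transcript under deal $o$, as a function of the state and seeds.

Consider the following deviation for agent $i$.
If she has tickets, she removes the highest from her hand and runs her equilibrium strategy on the remaining hand.
When the removed ticket is called, she announces $\phi_i(S_i,h)$, where $h$ is the transcript so far.
If $h$ is empty, she announces anything.
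Her later play, and her play if she has no tickets, are arbitrary.

Suppose the deal is $(o,i)$, where $1\le|o|\le R-1$.
Every other agent has the same hand as under $o$, and agent $i$ acts on the hand she would have under $o$.
For each state and choice of seeds, induction on the turns shows that the first $|o|$ turns produce $\Pi(o)$.
Agent $i$ then announces $\phi_i(S_i,\Pi(o))$ as the last speaker.
We have $\Pr(o,i)=q_i\Pr(o)$, and scores are nonnegative.
So her expected prize from the deviation is at least
\[
Lq_i\sum_{1\le|o|\le R-1}\Pr(o)\E s\bigl(\phi_i(S_i,\Pi(o)),\omega\bigr)
\;\ge\; Lq_i\Bigl(\E s\bigl(\phi_i(S_i,\Pi),\omega\bigr)-\frac1R\Bigr).
\]
The inequality holds because deals of length $R$ have total probability $1/R$ and scores are at most one.

The deviation lowers the rest of her utility by at most $x_i$.
Her expected prize in equilibrium is therefore at least the right side minus $x_i+\delta$.
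The equilibrium prizes sum in expectation to $L\E s(a_\tau,\omega)$.
Sum over $i$ and divide by $L$.
\end{proof}

\begin{corollary}\label{cor:agreement}
Let $X\in[0,1]$ be a random variable that is eventually observed.
Take $A=\{0,\frac1N,\dots,1\}$ and $s(a,\omega)=1-(a-X)^2$.
In every $\delta$-equilibrium,
\[
\sum_i q_i\E\bigl(a_\tau-\E[X\mid S_i,\Pi]\bigr)^2\;\le\;\frac1R+\frac{\sum_i(x_i+\delta)}L+\frac1{4N^2}.
\]
\end{corollary}

\begin{proof}
Put $X_i=\E[X\mid S_i,\Pi]$.
Every bounded function $g$ of $(S_i,\Pi)$ satisfies $\E(g-X)^2=\E(g-X_i)^2+\E(X_i-X)^2$.
Apply Theorem~\ref{thm:tickets} with $\phi_i$ the point of $A$ nearest to $X_i$.
\end{proof}

For two agents and uniform $q$, $\E(X_1-X_2)^2$ is at most four times this bound.
By Markov's inequality, every equilibrium has $\Pr[|X_1-X_2|>\epsilon]\le\gamma$ once $R$, $N^2$ and $L/(x_1+x_2)$ are at least $12/(\gamma\epsilon^2)$.
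Each message then needs $O(\log\frac1{\gamma\epsilon})$ bits.

\paragraph{Collusion and false names.}
A cartel that pools its signals, tickets and payoffs is a single agent whose $q_i$ and $x_i$ are the sums over its members.
The same holds for a person with several identities.
Theorem~\ref{thm:tickets} thus applies to any such grouping, and the designer need not know it.

\paragraph{Side conversations.}
Agents may exchange arbitrary messages before and during the mechanism, provided they cannot prove which tickets they hold.
The deviator generates her side messages from the reduced hand too, and the proof is unchanged.

\paragraph{Deterministic decisions.}
One may take $A$ to be the set of alternatives and $s(k,\omega)=B_k$.
The last speaker then chooses the project and receives a share of its outcome, as in the single-expert contracts of~\cite{OC}.
Theorem~\ref{thm:tickets} bounds how much a random agent could improve its expected external impact, independently of $m$.

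\section{Incorporating Preferences}\label{sec:preferences}

\subsection{The Two-Stage Game}

\paragraph{Forecasts.}
For functions $f(k,y)$ of an alternative $k$ and a threshold $y\in[0,1)$, define
\[
\|f\|^2=\frac1m\sum_k\int_0^1f(k,y)^2\,dy .
\]
Let $Y(k,y)=\one\{B_k>y\}$.
A \emph{forecast} is a function with values in $\{0,\frac1N,\dots,1\}$ that, for each $k$, is nonincreasing in $y$ and constant on each interval $[\frac lN,\frac{l+1}N)$.
It can be written in $2mN$ bits.
Its score is $1-\|f-Y\|^2$, an average of continuous ranked probability scores~\cite{MWink}.

\paragraph{The choice rule.}
Fix $\epsilon\in(0,\frac12]$ and put $\theta=\epsilon M/m$.
For $z\in\R^m$, let
\[
\Phi(z)=\max_{p}\Bigl\{\ip pz+\theta\sum_k\ln p_k\Bigr\},
\]
where $p$ ranges over positive probability vectors.
Let $P(z)$ be the maximizer.
The function $\Phi$ is convex and nondecreasing, and $\nabla\Phi=P$.
Adding the same constant to all coordinates of $z$ does not change $P(z)$.

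\paragraph{Mechanism.}
The \emph{Tickets and Bids} mechanism (TAB) has parameters $R,N,L,\epsilon$.
\begin{enumerate}
\item Run the ticket conversation with uniform $q$ and forecasts as proposals.
Let $f$ be the last forecast and $\hat B_k=\int_0^1f(k,y)\,dy$.
\item Each agent submits a sealed bid $b^i\in[0,x]^m$.
Put $z=\hat B+\sum_i b^i\in[0,M]^m$.
\item With probability $1-\epsilon$, choose $k\sim P(z)$ and charge each agent
\[
\pi^i=\ip{P(z)}{b^i}-\Phi(z)+\Phi(z-b^i).
\]
\item Otherwise \emph{audit}: choose $k$ uniformly, observe $B_k$, and pay the last speaker
\[
\frac L\epsilon\Bigl(1-\int_0^1\bigl(f(k,y)-Y(k,y)\bigr)^2dy\Bigr).
\]
\end{enumerate}
Convexity of $\Phi$ gives $\pi^i\ge0$, and monotonicity gives $\pi^i\le x$.
An agent who bids zero pays nothing.
The expected subsidy is at most $L$.

If signal spaces are finite, each agent has finitely many information sets.
Pure strategy spaces are then compact metric spaces and payoffs are continuous, so a mixed equilibrium exists by Glicksberg's theorem~\cite{Glicksberg}.

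\subsection{Price of Anarchy}
We first record what each stage achieves.
Put
\[
\Delta=\frac1R+\frac2N+\frac{n(2x+\delta)}L,\qquad Q_i=\E[Y\mid S_i,\Pi].
\]

\begin{lemma}\label{lem:forecast}
In every $\delta$-equilibrium of TAB, $\frac1n\sum_i\E\|Q_i-f\|^2\le\Delta$.
Consequently,
\begin{equation}\label{eq:means}
\sum_{i,k}\E\bigl(\E[B_k\mid S_i,\Pi]-\hat B_k\bigr)^2\le nm\Delta .
\end{equation}
Both bounds remain true if the agents observe signals in addition to the $S_i$.
\end{lemma}

\begin{proof}
The expected prize is $L(1-\|f-Y\|^2)$, whatever the bids.
The rest of each agent's utility lies in $[-x,x]$.
So Theorem~\ref{thm:tickets} applies with $x_i=2x$.

On $[\frac lN,\frac{l+1}N)$, let $\phi_i(k,\cdot)$ be $Q_i(k,\frac{l+1}N)$ rounded down to a multiple of $\frac1N$, where $Q_i(k,1)=0$.
This is a forecast.
Since $Q_i(k,\cdot)$ is nonincreasing, $Q_i(k,\cdot)-\phi_i(k,\cdot)$ takes values in $[0,1]$ and has integral at most $2/N$.
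Hence $\|Q_i-\phi_i\|^2\le2/N$.
The first bound follows by orthogonality, as in Corollary~\ref{cor:agreement}.
Jensen's inequality in $y$ gives~\eqref{eq:means}.
The rules $\phi_i$ remain available to agents who know more.
\end{proof}

For $h\in\R^m$, define the seminorm $|h|=\min_{c\in\R}\|h-c\one\|_2$.
Let $e=(\E\|B^*-\hat B\|_2^2)^{1/2}$.
The next two lemmas are proved in Appendix~\ref{app:bids}.

\begin{lemma}\label{lem:rule}
For all $z\in[0,M]^m$ and $u,h\in\R^m$,
\begin{gather}
\ip{P(z)}u\ge\max_ku_k-\epsilon M-2|z-u|,\label{eq:regret}\\
\frac{\epsilon^2}{4m^2\theta}|h|^2\le h^\top\nabla^2\Phi(z)h\le\frac1\theta|h|^2.\label{eq:hessian}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:bids}
In every equilibrium of TAB, $(\E|b^i-v^i(\hat B)|^2)^{1/2}\le8m^2xe/\epsilon^2$ for every $i$.
If values are outcome-independent, then $|b^i-v^i|=0$ almost surely.
\end{lemma}

It remains to bound $e$.
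We use a quantitative form of separability.

\begin{definition}\label{def:separable}
A function $X(S)\in[0,1]$ is \emph{$K$-separable} if, for every $t\in[0,1]$, there are measurable functions $\lambda_i(\cdot\,;t)$ with values in $[-K,K]$ such that, almost surely,
\[
(X(S)-t)\sum_i\lambda_i(S_i;t)\;\ge\;(X(S)-t)^2 .
\]
\end{definition}

On a finite set of signal profiles, a function is separable in Ostrovsky's sense exactly when it is $K$-separable for some $K$ (Appendix~\ref{app:separable}).
The constant does not depend on the probabilities of the profiles.
It is often small even when signal spaces are infinite.
For example, let $g_i=g_i(S_i)\in[0,1]$.
\begin{itemize}
\item A weighted average $\sum_i\alpha_ig_i$ is $1$-separable, using $\lambda_i=\alpha_i(g_i-t)$.
\item The maximum is $2$-separable, using $\lambda_i=2\cdot\one\{g_i>t\}-1/n$. The minimum is symmetric.
\item For odd $n$, the median is $1$-separable, using $\lambda_i=2\cdot\one\{g_i>t\}-1$.
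\end{itemize}
These statements allow any correlation among the signals.

\begin{theorem}\label{thm:separable}
Suppose every $B_k^*$ is $K$-separable.
Then every equilibrium of TAB has welfare at least
\[
\FB-2\epsilon M-C\sqrt{Knm}\;\Delta^{1/4},
\]
where $C=18m^2M/\epsilon^2$.
If values are outcome-independent, one may take $C=2$.
In particular, values of $R$, $N$ and $L/x$ polynomial in $n,m,K,1/\epsilon$ give
\[
\text{Price of Anarchy}\;\ge\;1-3\epsilon M/\FB .
\]
\end{theorem}

\begin{proof}
Apply Definition~\ref{def:separable} to $B_k^*$ at $t=\hat B_k$, which takes finitely many values.
The resulting multiplier $\lambda_{ik}=\lambda_{ik}(S_i;\hat B_k)$ is a function of $(S_i,\Pi)$.
Also $\E[B_k^*\mid S_i,\Pi]=\E[B_k\mid S_i,\Pi]$.
By Cauchy--Schwarz and~\eqref{eq:means},
\[
e^2\le\sum_{i,k}\E\bigl[\lambda_{ik}(B_k^*-\hat B_k)\bigr]
\le K\sum_{i,k}\E\bigl|\E[B_k\mid S_i,\Pi]-\hat B_k\bigr|
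\le Knm\sqrt\Delta .
\]
Audits lose at most $\epsilon M$.
By~\eqref{eq:regret}, any play of TAB therefore satisfies
\begin{equation}\label{eq:welfare}
\text{welfare}\ge\FB-2\epsilon M-2\E|z-W| .
\end{equation}
Now write
\[
z-W=(\hat B-B^*)+\sum_i\bigl(v^i(\hat B)-v^i(B^*)\bigr)+\sum_i\bigl(b^i-v^i(\hat B)\bigr).
\]
Each $v_k^i$ has slope at most $x$ in absolute value.
Lemma~\ref{lem:bids} gives
\[
\E|z-W|\le Me+8m^2nxe/\epsilon^2\le9m^2Me/\epsilon^2 .
\]
With outcome-independent values, the two sums have seminorm zero, so $\E|z-W|\le e$.
For the last claim, choose the parameters so that $\Delta\le(\epsilon M/C)^4/(Knm)^2$.
\end{proof}

\section{The Optimal Guarantee}\label{sec:optimal}
Some restriction on information is needed in Theorem~\ref{thm:separable}.
If the outcome is the XOR of two agents' independent fair bits, neither gains by using her bit while the other ignores his.
We now show that obstacles of this kind determine exactly what can be guaranteed.
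In this section, values are fixed and $V_k=\sum_iv_k^i$.

\paragraph{Model.}
Let the set of signal profiles be finite.
An \emph{expansion} gives each agent a further finite-valued signal, where the new signals are jointly independent of $B$ given $S$.
It models what the agents have already learned about each other, and it leaves $\FB$ unchanged.
The \emph{guarantee} of a mechanism is the infimum of its welfare over expansions and equilibria.

We compare TAB with all \emph{finite mechanisms}.
These are finite extensive games with perfect recall and chance moves.
Each terminal node specifies an alternative $k$ and bounded payments that may depend on the realized $B_k$.
Such a mechanism may be tailored to the prior and the values, and it has no budget constraint.

\paragraph{The benchmark.}
For a distribution $\mu$ on signal profiles, draw $S\sim\mu$ and then draw $B$ from its law given $S$ under $\D$.
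Define
\[
\psi(\mu)=\max_k\bigl(V_k+\E_\mu B_k\bigr),\qquad
\dis(\mu)=\frac1n\sum_i\E_\mu\bigl\|\E_\mu[Y\mid S_i]-\E_\mu Y\bigr\|^2 .
\]
Thus $\dis(\mu)=0$ exactly when, under $\mu$, each $B_k$ is independent of each single signal $S_i$.
Let $\D_S$ be the prior on signal profiles, and put
\[
\OPT(t)=\min\Bigl\{\sum_jp_j\psi(\mu_j)\;:\;\sum_jp_j\mu_j=\D_S,\ \ \sum_jp_j\dis(\mu_j)\le t\Bigr\}.
\]
The minimum is over finite convex combinations.
Splitting $\D_S$ into point masses is always feasible.

\begin{theorem}\label{thm:optimal}
On every instance with finitely many signal profiles and fixed values:
\begin{enumerate}
\item Every finite mechanism has guarantee at most $\OPT(0)$.
\item TAB has guarantee at least $\OPT(\Delta)-2\epsilon M-2\sqrt{m\Delta}$.
This tends to $\OPT(0)$ as $\epsilon,\Delta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\dis$ is continuous.
Indeed, the term for a signal value $s_i$ is continuous where $\mu(s_i)>0$, and it is at most $\mu(s_i)$.
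The triples $(\mu,\dis(\mu),\psi(\mu))$ thus form a compact set in a finite-dimensional space, and its convex hull is compact.
Hence the minimum is attained, and $\OPT(t)\to\OPT(0)$ as $t\downarrow0$.

For the first part, take $(p_j,\mu_j)$ attaining $\OPT(0)$, with all $p_j>0$.
Reveal a public signal $Z$ with $\Pr[Z=j\mid S=s]=p_j\mu_j(s)/\D_S(s)$.
The posterior given $Z=j$ is $\mu_j$.
For each $j$, choose a Nash equilibrium of the mechanism for agents who have this posterior and no private signals.

These strategies form an equilibrium of the expanded game.
The other agents ignore their private signals.
So the payoff of any strategy of agent $i$ depends on her information only through the conditional laws of the individual $B_k$.
Since $\dis(\mu_j)=0$, her signal does not change these laws.
In this equilibrium the chosen alternative is independent of $B$ given $Z$.
Welfare is therefore at most $\sum_jp_j\psi(\mu_j)$.

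For the second part, fix an expansion and an equilibrium of TAB.
Let $\mu_\Pi$ be the law of $S$ given $\Pi$, and let $Q_0=\E[Y\mid\Pi]$.
By orthogonality,
\[
\E\|Q_i-f\|^2=\E\|Q_i-Q_0\|^2+\E\|Q_0-f\|^2 .
\]
Since $B$ is independent of $\Pi$ given $S$, Lemma~\ref{lem:forecast} yields
\[
\E\dis(\mu_\Pi)\le\Delta,\qquad \E\bigl\|\E[B\mid\Pi]-\hat B\bigr\|_2^2\le m\Delta .
\]
By Lemma~\ref{lem:bids}, $P(z)=P(V+\hat B)$, which is a function of $\Pi$.
Apply~\eqref{eq:regret} with $u=V+\E[B\mid\Pi]$ and subtract $\epsilon M$ for audits.
This gives
\begin{equation}\label{eq:posterior}
\text{welfare}\ge\E\psi(\mu_\Pi)-2\epsilon M-2\sqrt{m\Delta}.
\end{equation}
There are finitely many transcripts and $\E\mu_\Pi=\D_S$.
So $\E\psi(\mu_\Pi)\ge\OPT(\Delta)$.
\end{proof}

The first part uses finiteness of the mechanism only to find an equilibrium without private signals, so it applies to TAB too.
It also shows that separability cannot be dropped from Theorem~\ref{thm:separable}.
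Suppose $B_1$ is binary and $B_1^*$ is not separable.
Then under some prior $B_1^*$ is nonconstant, while every agent's expectation is always the same number $t$.
Take zero values and a second alternative with $B_2=t$.
No finite mechanism guarantees more than $t$, whereas $\FB>t$.

Convergence in Theorem~\ref{thm:optimal} depends on the instance.
If the competing mechanism must also tolerate approximate equilibria, the comparison has a uniform polynomial rate.

\begin{proposition}\label{prop:uniform}
Let values be fixed, signal spaces be arbitrary, and each $B_k$ lie in $\{0,\frac1d,\dots,1\}$.
Let an equilibrium of TAB have welfare $w$.
Take any finite mechanism in which each agent's utility lies in an interval of length $U$.
Under some expansion, it has a $2Ud\sqrt{nm\Delta}$-equilibrium with welfare at most $w+2\epsilon M+2\sqrt{m\Delta}$.
\end{proposition}
The proof is in Appendix~\ref{app:uniform}.

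\section{Comparison with Decision Markets}\label{sec:markets}
Could an ordinary market achieve the same results with a suitable liquidity schedule?
Consider two agents who alternate for any finite number $T$ of rounds, with agent $1$ first.
Prices start at $p^0=\E B$.
In round $t$, the mover selects $p^t\in[0,1]^m$ and earns
\[
w_t\bigl(\|p^{t-1}-B\|_2^2-\|p^t-B\|_2^2\bigr),\qquad w_1\ge\dots\ge w_T>0 .
\]
This is the expected payoff of an importance-weighted decision market under any decision rule with full support~\cite{CKRS}.
Constant liquidity $w_t$ gives the payoffs used in~\cite{MW}, and geometric liquidity gives the discounting of~\cite{Ostrovsky}.
The scale of the payments matters when agents may ignore gains below some $\delta>0$.

\begin{theorem}\label{thm:market}
For $m\ge5$, put $\gamma_m=(2/3)^{\lfloor(m-1)/4\rfloor}+12m^22^{-m}$.
There is an instance with $m$ alternatives, two agents, zero values, signals of $O(m^2)$ bits, and $\FB=\frac34-O(2^{-m})$ such that, for every $\delta>0$:
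\begin{enumerate}
\item Every such market with $w_1\le\delta/\gamma_m$ has a $\delta$-equilibrium in which every decision rule based on the price history has welfare at most $\frac12$.
\item TAB with $x=0$, $R=N=\lceil m^2/\epsilon^2\rceil$ and $L=\delta m^2/\epsilon^2$ has welfare at least $\FB-O(\epsilon+m2^{-m})$ in every $\delta$-equilibrium.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:markets}.
The outcomes encode successive products of random signs held alternately by the two agents.
Honest traders would reveal them all in $m$ rounds.
In our construction, each trader stops if she sees the other rush, and at most four outcomes are revealed each time liquidity falls by a third.
Small perturbations of the outcomes let each trader detect the other's bluffs.

\section{Discussion}

\paragraph{Summary.}
Secret speaking turns and one prize make interested agents agree in every equilibrium, in a number of rounds independent of their information.
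For public projects, this replaces the aggregation assumptions of~\cite{MW} with a theorem.
It also covers any number of alternatives and private values that depend on outcomes, and it does not require the designer to compute an equilibrium.

\paragraph{Future work.}
Several limits remain.
TAB needs bounded outcomes, private tickets and a subsidy.
A flat fee can cover the subsidy in expectation, but we do not achieve exact budget balance.
Theorem~\ref{thm:optimal} concerns guarantees over expansions, and a designer who knows precisely what each agent knows may do better.
The equilibria in Theorem~\ref{thm:market} are approximate and use off-path threats, so the rate of aggregation in perfect Bayesian equilibria of markets is a separate question.
Finally, the exponents in Theorem~\ref{thm:separable} are not optimized.
For large populations, it would be especially useful to know the best dependence of the prize on $n$.

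\appendix

\section{Tickets and Bids}

\subsection{The Bidding Stage}\label{app:bids}

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
The first-order conditions give $P_k=\theta/(\nu-z_k)$ for the unique $\nu>\max_kz_k$ at which these numbers sum to one.
Summing $P_k(\nu-z_k)=\theta$ over $k$ gives
\[
\ip Pz=\nu-\epsilon M\ge\max_kz_k-\epsilon M .
\]
Any two coordinates of $z-u$ differ by at most $2|z-u|$, which proves~\eqref{eq:regret}.
The same identity gives $\nu\le2M$, so $P_k\ge\theta/(2M)=\epsilon/(2m)$.

The derivative of $P_k$ in direction $h$ is $P_k^2(h_k-\bar h)/\theta$.
Here $\bar h=\sum_kP_k^2h_k/\sum_kP_k^2$, because the derivatives sum to zero.
Hence
\[
h^\top\nabla^2\Phi(z)h=\frac1\theta\min_c\sum_kP_k^2(h_k-c)^2 .
\]
The bounds $\epsilon/(2m)\le P_k\le1$ give~\eqref{eq:hessian}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bids}]
Put $\hat v=v^i(\hat B)$, $g=v^i(B^*)-\hat v$, and $z'=z-b^i+\hat v$.
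Let agent $i$ keep her strategy in the conversation and change her bid to $\hat v$.
This affects neither the other bids nor anything in an audit.

Condition on $S$ and all actions.
Outside an audit, her expected utility from the bid $b^i$ is
\[
\ip{P(z)}{\hat v+g}-\pi^i=\Phi(z')-\Phi(z-b^i)-D(z',z)+\ip{P(z)}g,
\]
where $D(z',z)=\Phi(z')-\Phi(z)-\ip{P(z)}{z'-z}$.
The first two terms do not depend on her bid.
Since the deviation is not profitable,
\[
\E D(z',z)\le\E\ip{P(z)-P(z')}g .
\]
The segment from $z$ to $z'$ lies in $[0,M]^m$.
Integrate~\eqref{eq:hessian} along it, using Cauchy--Schwarz for the Hessian on the right side.
This gives
\[
\frac{\epsilon^2}{8m^2\theta}\E|b^i-\hat v|^2\le\frac1\theta\E\bigl[\,|b^i-\hat v|\;|g|\,\bigr].
\]
Therefore $(\E|b^i-\hat v|^2)^{1/2}\le(8m^2/\epsilon^2)(\E|g|^2)^{1/2}$.
Finally, $|g|\le x\|B^*-\hat B\|_2$, and $g=0$ if values are outcome-independent.
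\end{proof}

\subsection{Separability}\label{app:separable}
We include Ostrovsky's duality argument in the form we use.
A function $X$ on a finite set of profiles is \emph{separable} if, for every distribution $\mu$ on that set and every $t$, the conditions $\E_\mu[X\mid S_i]=t$ almost surely for all $i$ imply $X=t$ almost surely.
If the inequality in Definition~\ref{def:separable} holds at every profile, taking its expectation under $\mu$ proves separability.

Conversely, let $X$ be separable and fix $t$.
For each profile $s$ with $X(s)\ne t$, form the vector $(X(s)-t)\sum_i\mathbf e_{i,s_i}$, where the $\mathbf e_{i,s_i}$ are distinct unit vectors.
By separability, zero is not in the convex hull of these vectors.
A separating hyperplane gives functions $\lambda_i$ with $(X(s)-t)\sum_i\lambda_i(s_i)>0$ whenever $X(s)\ne t$.
Scale them so that the sum has absolute value at least one at these profiles.
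The product is then at least $|X(s)-t|\ge(X(s)-t)^2$.
The same functions work for all $t$ that give the same sign pattern of $X-t$.
There are finitely many patterns, so one bound $K$ suffices.

\subsection{The Uniform Comparison}\label{app:uniform}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Reveal publicly the transcript $\Pi$ of a simulated run of the given TAB equilibrium.
For each transcript, let the agents play an equilibrium of the competing mechanism without private signals, under the posterior $\mu_\Pi$.
Welfare is at most $\E\psi(\mu_\Pi)$.
The welfare claim follows from~\eqref{eq:posterior}, whose proof does not require finite signal spaces.

Fix a transcript and a strategy for agent $i$.
Her expected payoff has the form $\sum_k\alpha_k\E u_k(B_k)$, where $\alpha$ is a probability vector and each $u_k$ has range at most $U$.
We have
\[
u_k(B_k)=u_k(0)+\sum_{l=0}^{d-1}\bigl(u_k(\tfrac{l+1}d)-u_k(\tfrac ld)\bigr)Y(k,\tfrac ld).
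\]
Conditioning on $S_i$ thus changes the payoff by at most
\[
Ud\max_k\int_0^1|Q_i(k,y)-Q_0(k,y)|\,dy\le Ud\sqrt m\,\|Q_i-Q_0\| .
\]
Her gain from using her signal is at most twice this amount.
By Lemma~\ref{lem:forecast} and orthogonality, $\E\|Q_i-Q_0\|^2\le n\Delta$.
Taking expectations finishes the proof.
\end{proof}

\section{Decision Markets}\label{app:markets}
This section proves Theorem~\ref{thm:market}.

\subsection{The Instance}
Let $J=2^m$ and $\kappa=2^{-m}$.
For each $j\le m$, draw uniform signs $\xi_j,\eta_j$ and a \emph{key} $(\alpha_j,\beta_j^+,\beta_j^-)$ uniform on $\{1,\dots,J\}^3$, all independently.
Put $\sigma_0=1$ and
\[
\sigma_j=\xi_1\cdots\xi_j,\qquad r_j=\alpha_j+\eta_j\beta_j^{\sigma_j},\qquad
\rho_j=1-\kappa\frac{r_j+J}{3J},\qquad B_j=c_j(1+\sigma_j\rho_j).
\]
Here $c_j=\frac14$ for $j<m$ and $c_m=\frac12$.
Note that $\rho_j\in[1-\kappa,1]$.
The \emph{owner} of index $j$ is agent $1$ if $j$ is odd and agent $2$ otherwise.
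The owner sees $(\xi_j,r_j)$, and the other agent sees the key.

The two signals together determine $B$, and $\sigma_1,\dots,\sigma_m$ are independent uniform signs.
Up to $O(\kappa)$, the largest outcome is $1$ if $\sigma_m=1$, and it is $\frac12$ if $\sigma_m=-1$ and some other sign is positive.
So $\FB=\frac34-O(2^{-m})$.

\begin{lemma}\label{lem:chain}
Suppose $B_1,\dots,B_h$ are made public, where $0\le h<m$.
Then the owner of $h+1$ knows $B_{h+1}$.
Every other expectation of a $B_j$ with $j>h$, by either agent, equals $c_j$.
\end{lemma}

\begin{proof}
The public outcomes reveal $\sigma_h$, which gives the first claim.
In every other case, $\sigma_j$ contains a factor $\xi_l$ with $l>h$ that the agent does not see.
For each index $l>h$ she sees either $r_l$ or the key, but not both.
The joint law of these observations, given all the $\xi$'s and the variables with index at most $h$, is always the same.
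So $\sigma_j$ is uniform given her information.
If she owns $j$, she knows $\rho_j$.
Otherwise $r_j$ has conditional mean $\alpha_j$ for either value of $\sigma_j$.
In both cases $\sigma_j\rho_j$ has conditional mean zero.
\end{proof}

Call a price for index $j$ \emph{valid} if it is one of the four values that $B_j$ can take given its key.

\begin{lemma}\label{lem:forge}
Using her signal, $B_1,\dots,B_{j-1}$ and private randomness, the owner of $j$ names a valid price other than $B_j$ with probability at most $3/J$.
\end{lemma}

\begin{proof}
Condition on all the $\xi$'s, on the keys and $\eta$'s of the other indices, and on her randomness.
Her guess is then a function of $r_j$.
If valid, it encodes a sign $\sigma'$ and an integer $r'$.

A guess with $\sigma'=-\sigma_j$ is valid only if $\beta_j^{-\sigma_j}=|r'-\alpha_j|$.
This has probability at most $1/J$, since $\beta_j^{-\sigma_j}$ is independent of $(r_j,\alpha_j)$.
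A false guess with $\sigma'=\sigma_j$ is valid only if $r'=\alpha_j-\eta_j\beta_j^{\sigma_j}$.
Then $(r_j,r')$ determines $(\alpha_j,\beta_j^{\sigma_j},\eta_j)$.
Since $r_j$ takes at most $3J$ values, this happens for at most $3J$ of the $2J^2$ equally likely triples.
The total is at most $1/J+3/(2J)$.
\end{proof}

\subsection{A Slow Equilibrium}

\paragraph{The schedule.}
For $h\ge0$, let \emph{epoch} $h$ consist of the rounds with $(2/3)^{h+1}<w_t/w_1\le(2/3)^h$.
Epochs are intervals, possibly empty.
Put $H=\lfloor(m-1)/4\rfloor$.
If an epoch $h<H$ has at most four rounds, call them all \emph{active}.
Otherwise call its last three or four rounds active, choosing so that the number of remaining rounds is even.
All other rounds, including those of later epochs, are \emph{idle}.

There are at most $4H\le m-1$ active rounds $t_1<t_2<\cdots$.
An even number of idle rounds precedes $t_j$, so the mover at $t_j$ owns index $j$.

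\paragraph{The strategies.}
In an idle round, the mover leaves prices unchanged.
At $t_j$, she reads $\sigma_{j-1}$ from the previous announcement (using $\sigma_0=1$), computes $B_j$, and moves price $j$ to that value.
She \emph{accepts} an opponent's move if it changes nothing in an idle round, or if at $t_j$ it changes only price $j$ and makes it valid.
After any move that she does not accept, she never trades again.

Call the resulting path the \emph{script}.
It reveals at most $B_1,\dots,B_{m-1}$, so the expectation of $B_m$ given the prices is $\frac12$.
Every other outcome is at most $\frac12$.
Any decision rule therefore has welfare at most $\frac12$.

\paragraph{Deviations that are detected.}
First consider an idealized opponent who stops after every departure from the script.
Suppose an agent first departs in round $t$, and let $\bar B$ be her expectation of $B$ at that time.
She learns nothing afterward.
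Her expected payoff from round $t$ onward, given her information and seed, is
\[
\sum_{u\ge t}w_u\bigl(\|p^{u-1}-\bar B\|_2^2-\|p^u-\bar B\|_2^2\bigr)\le w_t\|p^{t-1}-\bar B\|_2^2 .
\]
The inequality is summation by parts, using that $w$ is nonincreasing.

Every scripted trade has nonnegative profit.
Let $j$ be the first unrevealed index.
If she does not own $j$, the bound is zero by Lemma~\ref{lem:chain}, and she gains nothing.
If she owns $j$, the bound is $w_tc_j^2\rho_j^2$, and there are three cases.
\begin{itemize}
\item If $t=t_j$, the script pays her this amount at once.
\item If $t$ is idle and lies in an epoch $h<H$, then her turns $t_j$ and $t_{j+2}$ lie in the same epoch.
As $j+2<m$, they pay at least $2\cdot\frac23w_t(1-\kappa)^2/16\ge w_t/16$, which is at least the bound.
\item If $t$ lies in a later epoch, the bound is at most $(2/3)^Hw_1$.
\end{itemize}
Thus no strategy gains more than $(2/3)^Hw_1$ against the idealized opponent.

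\paragraph{Deviations that are accepted.}
Against the actual opponent, play is the same unless the first departure is accepted.
By Lemma~\ref{lem:forge} and a union bound, this has probability at most $3m/J$.

In either game, summation by parts shows that the two agents' total payoff lies in $[-mw_1,mw_1]$.
The opponent makes at most $m$ trades, each in one coordinate, so his payoff lies in the same interval.
The deviator's payoff therefore lies in $[-2mw_1,2mw_1]$.
Her expected payoffs in the two games differ by at most $12m^2w_1/J$.
Her total gain is at most $\gamma_mw_1\le\delta$, which proves the first part of Theorem~\ref{thm:market}.

\subsection{Aggregation by Tickets}
Fix a $\delta$-equilibrium of TAB with the stated parameters, so that $\Delta\le5\epsilon^2/m^2$.
Let $i(j)$ be the owner of $j$, and put
\[
d_j=\E\bigl(\E[B_j\mid S_{i(j)},\Pi]-\E[B_j\mid\Pi]\bigr)^2,\qquad e_j=\E\Var(\sigma_j\mid\Pi).
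\]
By~\eqref{eq:means} and orthogonality, both $\sum_jd_j$ and $\E\|\E[B\mid\Pi]-\hat B\|_2^2$ are at most $2m\Delta$.

The owner knows $\xi_j$, so
\[
\E\Var(\sigma_j\mid S_{i(j)},\Pi)=\E\Var(\sigma_{j-1}\mid S_{i(j)},\Pi)\le e_{j-1}.
\]
Also $\sigma_j$ is within $\kappa$ of $B_j/c_j-1$, and $1/c_j\le4$.
The law of total variance now gives
\[
e_j\le e_{j-1}+32d_j+8\kappa^2 .
\]
Since $e_0=0$, every $e_j$ is at most $64m\Delta+8m\kappa^2$.
Predicting $B_j$ by $c_j(1+\E[\sigma_j\mid\Pi])$ shows that $\E\Var(B_j\mid\Pi)\le e_j+\kappa^2$.
Hence
\[
\E\|B-\hat B\|_2^2=O\bigl(m^2(\Delta+\kappa^2)\bigr)=O(\epsilon^2+m^2\kappa^2).
\]
Here $M=1$, $z=\hat B$ and $W=B$.
By~\eqref{eq:welfare}, welfare is at least $\FB-O(\epsilon+m2^{-m})$. \qed

\end{document}
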